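\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sla}{\slashed}

\title{Complete Determination of the Lepton Flavor Violating Couplings in $\tau\to3\mu$ Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the tree-level distribution of polarized $\tau\to3\mu$ decay, with the muon mass kept, contains exactly sixteen real parameters. We prove that for generic couplings they fix all eight complex couplings of the general Lagrangian up to a common phase, with no discrete ambiguity. Scalar and vector interactions are thus separated without measuring a muon spin. The massless analysis leaves four continuous ambiguities, and all four are lifted at first order in $m_\mu/m_\tau$.
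\end{abstract}

\section{Introduction}

Belle II has bounded the branching ratio of the lepton flavor violating decay $\tau\to3\mu$ by $1.9\times10^{-8}$ \cite{Belle}. If the decay is found, the next task will be to reconstruct the interaction that causes it.

Matsuzaki and Sanda \cite{MS} asked how much of the interaction can be read from the muon momenta and the $\tau$ polarization. Using the massless distribution (see also Refs.~\cite{OOS,GOY}), they extracted twelve combinations of couplings. Scalar and vector couplings enter these combinations in quadrature, and were separated only in special cases. For the same degeneracy in $\mu\to3e$, Bolton and Petcov \cite{BP} proposed measuring the helicities of the final leptons.

The closest finite-mass study is that of Br\"user et al.\ \cite{BFLMT}, who computed the polarized distribution without the scalar operators. They noted that their eight partial rates cannot fix complex couplings, and fitted real ones numerically. Mass effects on asymmetries have also been evaluated in a model with heavy neutral leptons \cite{DKT}. To our knowledge, it has not been established whether the full distribution determines the couplings. We answer this question here.

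We use the Lagrangian of Ref.~\cite{MS},
\begin{align}\label{lag}
\mathcal L=-2\sqrt2G_F\bigl\{&g_1(\bar\tau_R\mu_L)(\bar\mu_R\mu_L)+g_2(\bar\tau_L\mu_R)(\bar\mu_L\mu_R)\nonumber\\
&+g_3(\bar\tau_R\gamma_\alpha\mu_R)(\bar\mu_R\gamma^\alpha\mu_R)+g_4(\bar\tau_L\gamma_\alpha\mu_L)(\bar\mu_L\gamma^\alpha\mu_L)\nonumber\\
&+g_5(\bar\tau_R\gamma_\alpha\mu_R)(\bar\mu_L\gamma^\alpha\mu_L)+g_6(\bar\tau_L\gamma_\alpha\mu_L)(\bar\mu_R\gamma^\alpha\mu_R)\nonumber\\
&+m_\tau(A_R\bar\tau_R\sigma^{\alpha\beta}\mu_L+A_L\bar\tau_L\sigma^{\alpha\beta}\mu_R)F_{\alpha\beta}\bigr\}+\text{h.c.},
\end{align}
added to QED with covariant derivative $\partial+ieA$. Apart from a common phase, it has fifteen real parameters. We work at tree level and suppose that the distribution, including its normalization, is known exactly. A statement holds for \emph{generic} couplings if it holds outside the zero set of a nonzero polynomial in their real and imaginary parts. Such a set has measure zero.

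Our results are the following. Except in item 3, $m_\mu/m_\tau$ may have any fixed value in $(0,1/3)$.
\begin{enumerate}
\item The exact distribution is a combination of sixteen linearly independent functions, whose coefficients we give in closed form.
\item For generic couplings, any other couplings with the same distribution differ from them by a common phase. All eight moduli, including $|g_1|,\dots,|g_4|$, and all seven relative phases are determined.
\item The twelve massless parameters carry only eleven independent numbers. For generic couplings, the sensitivity to each of the other four directions is of first order in $m_\mu/m_\tau$.
\item Both dipole couplings are needed for item 2. With only one, the number of solutions is almost always finite and even. With none, there is generically a continuum of solutions.
\end{enumerate}

Section \ref{general} gives the distribution, and section \ref{massless} describes what its massless limit loses. Section \ref{unique} proves uniqueness. Sections \ref{first} and \ref{special} derive items 3 and 4, and section \ref{end} concludes. The spin sums are in the Appendix.

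\section{General Formula}\label{general}

Consider $\tau^+(P,s)\to\mu^+(p_1)\mu^+(p_2)\mu^-(p_3)$ at rest, with polarization $s=(0,\mathbf s)$ and $p_i=(E_i,\mathbf p_i)$. We set $m_\tau=1$, $m=m_\mu$ and $\Delta=1-m^2$, and define
\begin{gather}
t_1=(p_2+p_3)^2,\quad t_2=(p_1+p_3)^2,\quad y=1-t_1-t_2,\quad p_{ij}=p_i\cdot p_j,\nonumber\\
q=p_2+p_3,\quad k=p_2-p_3,\quad n=P-s,\quad \sigma_i=s\cdot p_i,\quad N_i=E_i-\sigma_i,\nonumber\\
\beta_{ij}=E_j\sigma_i-E_i\sigma_j-i\,\mathbf s\cdot(\mathbf p_i\times\mathbf p_j).
\end{gather}
We rename the couplings as
\begin{equation}
(S,V,U,D)=(\tfrac14g_1,g_3,g_5,eA_R),\qquad (S',V',U',D')=(\tfrac14g_2,g_4,g_6,eA_L).
\end{equation}
A prime denotes the mirror image. It exchanges these two sets, reverses $\sigma_i$, and sends $\beta_{ij}$ to $-\beta_{ij}^*$. We write $X_1\circ X_2=\re(X_1X_2^*)$.

With $x_i=2E_i$, $x_1\ge x_2$, and the orientation of the final state given by a solid angle $\Omega$ and an azimuth $\psi$, the rate is
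\begin{equation}
\frac{d\Gamma}{dx_1dx_2\,d\Omega\,d\psi}=\frac{G_F^2m_\tau^5}{128\pi^5}\,G.
\end{equation}
The calculation in the Appendix gives
\begin{align}\label{G}
G={}&c\,\Phi+c'\Phi'+r\,(m^3\Psi-64m)+4m(h\Pi+h'\Pi')+\re(4z_1Z_1-2z_2Z_2)\nonumber\\
&+16p_{12}(aN_3+a'N_3')+4(bQ+b'Q')+8(\ell_0+\ell_1E_3+\ell_2\sigma_3),
\end{align}
where the kinematic functions are
\begin{align}
\Phi={}&\Bigl\{\frac8{t_1^2}\bigl[(t_1+4m^2)(n\cdot q)(p_1\cdot q)+t_1(n\cdot k)(p_1\cdot k)-2m^2t_1N_1\bigr]\nonumber\\
&\quad+\frac{8yN_2}{t_1}+(1\leftrightarrow2)\Bigr\}+\frac{8(2m^2\Delta+m^2y-y^2)N_3}{t_1t_2},\nonumber\\
\Psi={}&\frac{16\Delta}{t_1t_2}-\frac{32}{t_1}-\frac{32}{t_2},\qquad
\Pi=\frac{\Delta+2\sigma_1}{t_1}+\frac{\Delta+2\sigma_2}{t_2},\nonumber\\
Z_1={}&\frac{4\beta_{23}}{t_1}+\frac{4\beta_{13}}{t_2},\qquad
Z_2=\frac{4t_2\beta_{23}}{t_1}+\frac{4t_1\beta_{13}}{t_2},\nonumber\\
Q={}&p_{13}N_2+p_{23}N_1-m^2N_3.
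\end{align}

\subsection{The sixteen parameters}

We use the abbreviations
\begin{gather}
\chi=2V+U,\qquad \alpha=2\Delta S+m^2\chi-m\chi',\nonumber\\
\zeta=m(S-U)+m^2S'+(1+m^2)V',\nonumber\\
J=2m\,D\circ(\chi-2S)+4m^2S\circ V-(S+V)\circ(m^2U+mU').
\end{gather}
The coefficients in Eq.~(\ref{G}) fall into three groups. There are three dipole parameters,
\begin{equation}\label{dip}
c=|D|^2,\qquad c'=|D'|^2,\qquad r=D\circ D',
\end{equation}
and four norms,
\begin{equation}\label{norms}
a=|S|^2+|V|^2,\quad a'=|S'|^2+|V'|^2,\quad b=|U|^2,\quad b'=|U'|^2.
\end{equation}
The remaining nine, counting the complex $z_1$ and $z_2$ twice, are
\begin{align}\label{nine}
h={}&D\circ\alpha,\qquad h'=D'\circ\alpha',\nonumber\\
z_1={}&D\zeta^*-D'^*\zeta',\qquad z_2=D\chi'^*-D'^*\chi,\nonumber\\
\ell_2={}&[\,2D\circ V'-J\,]-\text{mirror},\nonumber\\
\ell_1={}&[\,J+D\circ(4V'-U')+4m\,S\circ V'-\tfrac m2U\circ U'\,]+\text{mirror},\nonumber\\
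\ell_0={}&\bigl[\,D\circ\{m^3(\chi-2S)-6m^2S'+(4m^2-2)V'+2m^2U'\}\nonumber\\
&\ +(S+V)\circ(m^2U+m^3U')-2m^3(S\circ S'+V\circ V')\nonumber\\
&\ -2m\Delta\,S\circ V'+\tfrac14(m-5m^3)U\circ U'\,\bigr]+\text{mirror}.
\end{align}

\subsection{Extraction from the distribution}\label{extract}

The measurement is the one proposed in Ref.~\cite{MS}. In $e^+e^-\to\tau^+\tau^-$, integrated over the production angle, the spin correlation matrix is proportional to $\mathrm{diag}(1+\gamma^{-2},\gamma^{-2}-1,2-\gamma^{-2})$, where $\gamma$ is the Lorentz factor of the $\tau$. This is invertible above threshold. The decay of the $\tau^-$ therefore gives access to the whole spin dependence of $G$, whatever the value of $m$.

Inside the Dalitz region, $1$, $\sigma_1$, $\sigma_2$ and $\epsilon=\mathbf s\cdot(\mathbf p_1\times\mathbf p_2)$ are independent functions of $\mathbf s$. Their coefficients in $G$ are Laurent polynomials in $t_1,t_2$, since
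\begin{gather}
E_{1,2}=\tfrac12(1+m^2-t_{1,2}),\quad p_{23}=\tfrac12t_1-m^2,\quad p_{12}=\tfrac12\Delta-E_3,\nonumber\\
\beta_{23}=E_2\sigma_1+\tfrac12(\Delta+t_1)\sigma_2-i\epsilon.
\end{gather}
A Laurent polynomial is fixed by its values on any open set. We can then read off the parameters from the coefficients of the following monomials, from top to bottom and from left to right, subtracting the known terms at each step.
\begin{center}
\begin{tabular}{l|l}
monomials&parameters\\\hline
$t_2^2/t_1,\ \ \sigma_1/(t_1t_2),\ \ 1/(t_1t_2)$&$c+c',\ \ c-c',\ \ m^3r$\\
$\sigma_2/t_1,\ \ \epsilon/t_1,\ \ \sigma_2t_2/t_1,\ \ \epsilon t_2/t_1$&$\re z_1,\ \ \im z_1,\ \ \re z_2,\ \ \im z_2$\\
$1/t_1,\ \ \sigma_1/t_1$&$m(h+h'),\ \ m(h-h')$\\
$t_1t_2,\ \ t_2\sigma_1,\ \ t_1^2,\ \ t_1\sigma_1$&$a+a',\ \ a-a',\ \ b+b',\ \ b-b'$\\
$\sigma_1,\ \ t_1,\ \ 1$&$\ell_2,\ \ \ell_1,\ \ \tilde\ell_0\equiv\ell_0-8mr$
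\end{tabular}
\end{center}
Each parameter multiplies its monomial by a factor that is nonzero for $0\le m<1/3$. For example, the factor for $c-c'$ is $-8\Delta(1-2m^2)$. The sixteen functions multiplying the entries on the right are thus linearly independent, even at $m=0$. For $m>0$, knowing $G$ is equivalent to knowing the parameters (\ref{dip})--(\ref{nine}). This establishes item 1.

\section{Physics from the Massless Limit}\label{massless}

At $m=0$ the parameters $r,h,h'$ drop out of $G$, and $\ell_2=2\re z_1$. Define
\begin{equation}
W=DV'^*,\quad W'=D'V^*,\quad Y=DU'^*,\quad Y'=D'U^*.
\end{equation}
What remains is $a,a',b,b',c,c'$ and
\begin{align}
z_1&=W-W'^*=d_-+if_+,& \ell_0&=-2\re(W+W')=2d_+,\nonumber\\
z_2-2z_1&=Y-Y'^*=-e_-+ig_+,& \ell_1+2\ell_0&=-\re(Y+Y')=e_+,
\end{align}
where $d_\pm,e_\pm,f_+,g_+$ are the parameters of Ref.~\cite{MS}. Equation (\ref{G}) then agrees with the distribution given there, except for the overall sign of the T-odd term.\footnote{Ref.~\cite{BP} also reports a sign difference in this term, relative to earlier work on $\mu\to3e$. Reversing the sign amounts to conjugating all couplings and affects none of our conclusions.}

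Suppose that $S$, $S'$, $\im Y$ and $\im Y'$ are nonzero. Since $(\im Y)^2=cb'-(\re Y)^2$, and likewise for $Y'$, the other parameters fix $g_+$ up to two signs. Those other eleven are equivalent to
\[
a,\ a',\ b,\ b',\ c,\ c',\ \re W,\ \re W',\ \re Y,\ \re Y',\ \im(W+W'),
\]
which can be varied independently. Besides the common phase, there are therefore exactly four flat directions:
\begin{enumerate}
\item[(A)] the phase of $S$;
\item[(B)] the phase of $S'$;
\item[(C)] a common phase of $D',V,U,S'$;
\item[(D)] opposite shifts of $\im W$ and $\im W'$, with $|S|$ and $|S'|$ adjusted so that
$|S|^2=a-|W'|^2/c'$ and $|S'|^2=a'-|W|^2/c$.
\end{enumerate}
Direction (D) is what prevents the separation of $|g_1|$ from $|g_3|$ and of $|g_2|$ from $|g_4|$. This way of counting symmetries and relations is familiar from $B\to K^*\ell\ell$ \cite{MMRV}.

\section{Determination of All the Couplings}\label{unique}

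We now fix $0<m<1/3$. The sixteen parameters are Hermitian forms $F_j(\xi)$ in $\xi=(D,D',g)\in\mathbb C^8$, where $g=(S,V,U,S',V',U')$. Recovering $\xi$ is a phase retrieval problem. It is known that $2N$ \emph{generic} Hermitian forms determine almost every vector of $\mathbb C^N$ up to a phase \cite{HRWX}. Our forms are far from generic, so this result does not apply to them.

\subsection{A sufficient condition for uniqueness}

We adapt Connelly's stress matrix criterion for global rigidity \cite{Con}; see Ref.~\cite{SC} for its use in matrix completion. Let $F=(F_j)$ be Hermitian forms on $\mathbb C^N$, and identify each form with its matrix. Suppose that at one point $\xi_0\ne0$,
\begin{enumerate}
\item[(i)] the real differential $dF$ has rank $2N-1$;
\item[(ii)] some real combination $H_\lambda=\sum\lambda_jF_j$ has kernel exactly $\mathbb C\xi_0$.
\end{enumerate}
We claim that $F(\xi)$ then determines a generic $\xi$ up to a phase.

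Phase invariance gives $\mathrm{rank}\,dF\le2N-1$ everywhere. Also, $\lambda$ annihilates the image of $dF_\xi$ if and only if $H_\lambda\xi=0$. Choose a minor of $dF$ of size $2N-1$ that is nonzero at $\xi_0$. Cramer's rule extends $\lambda$ to a rational function $\lambda(\xi)$ with $H_{\lambda(\xi)}\xi=0$. Conditions (i) and (ii) now follow from the nonvanishing of two minors, so they hold for generic $\xi$. The same construction shows that they persist at $\xi_0$ under small changes of the forms.

Call $\xi$ ambiguous if $F(\tilde\xi)=F(\xi)$ for some $\tilde\xi\notin\mathbb C\xi$. The ambiguous points form a semialgebraic set. Such a set either lies in the zero set of a nonzero polynomial or contains an open set \cite{BCR}. In the second case we can choose $\tilde\xi(\xi)$ semialgebraically. This function is smooth on a smaller open set, on which (i) and (ii) also hold.

Differentiating $F(\tilde\xi(\xi))=F(\xi)$ shows that the image of $dF_\xi$ lies in that of $dF_{\tilde\xi}$. The first has the maximal dimension, so the two are equal. Hence $H_{\lambda(\xi)}\tilde\xi=0$, which contradicts (ii). A generic $\xi$ is therefore unambiguous. Since $F(\xi)\ne0$ generically, the factor between two solutions has modulus one, and the claim follows.

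The same proof works for real quadratic forms on $\mathbb R^N$, with rank $N$ in (i), kernel $\mathbb R\xi_0$ in (ii), and uniqueness up to a sign.

\subsection{Reduction to large dipole couplings}\label{reduce}

Replace $g$ by $\eta g$, divide the nine forms (\ref{nine}) by $\eta$, and divide the norms (\ref{norms}) by $\eta^2$. The resulting forms are polynomial in $\eta$. At $\eta=0$ the only change is that the terms of (\ref{nine}) without a dipole coupling disappear. Denote the nine truncated forms by $L_j$.

If (i) and (ii) hold for the truncated system at $(D,D',g)$, they persist for small $\eta\ne0$. They then hold for the exact system at $(D,D',\eta g)$. One such point is all that the criterion needs, so the conclusion will not be restricted to large dipole couplings.

We look for this point at
\begin{equation}
D=1,\qquad D'=i.
\end{equation}
There $D\circ X=X_r$ and $D'\circ X=X_i$ for $X=X_r+iX_i$, and the $L_j$ are real linear forms in $g\in\mathbb C^6=\mathbb R^{12}$.

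\subsection{The nine linear equations}

Let $K$ be the common kernel of the $L_j$. Split $\mathbb R^{12}$ into an even and an odd subspace, defined by $X'=\pm iX^*$ for $X=S,V,U$. On these subspaces
\[
X'_r=\pm X_i,\quad X'_i=\pm X_r,\quad h'=\pm h,\quad z_1=(1\mp1)\zeta^*,\quad z_2=(1\mp1)\chi'^*.
\]
The forms $h+h',\ell_0,\ell_1$ depend only on the even part of $g$, and $h-h',z_1,z_2,\ell_2$ only on the odd part.

In the odd subspace, $z_2=0$ gives $U=-2V$. Then $h=0$ gives $S_r=0$, and $\ell_2=0$ gives $V_i=0$. The equation $z_1=0$ becomes
\begin{equation}
2mV_r-m^2S_i=0,\qquad -(1+m^2)V_r+mS_i=0.
\end{equation}
Its determinant is $m^2\Delta\ne0$, so the odd part of $K$ is zero.

In the even subspace, $h=\ell_1=\ell_0=0$ reads
\begin{align}\label{even}
2\Delta S_r+m^2\chi_r-m\chi_i&=0,\nonumber\\
2m(\chi_r-2S_r)+4V_i-U_i&=0,\nonumber\\
m^3(\chi_r-2S_r)-6m^2S_i+(4m^2-2)V_i+2m^2U_i&=0.
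\end{align}
The first two equations fix $S_r$ and $V_i$, with determinant $8(1-2m^2)$. The third fixes $S_i$. Thus $K$ has dimension three, with coordinates $(U_r,U_i,V_r)$, and the nine $L_j$ are independent.

Moreover, \emph{a vector in $K$ is determined by its components $S$ and $V$}. Indeed, if $S=V=0$, the first two equations give $U_i=mU_r$ and $U_i=2mU_r$, so $U=0$.

\subsection{Verification of the two conditions}\label{verify}

For $\nu\in\mathbb R^9$ and arbitrary $D,D'$, we can write
\begin{equation}
\sum_j\nu_jL_j=2\re\bigl[(Df+D'f')^\dagger g\bigr],
\end{equation}
where $f,f'\in\mathbb C^6$ are real linear in $\nu$. Put $g_\nu=-(f+if')$ and $\xi_\nu=(1,i,g_\nu)$. As $\nu$ varies, $g_\nu$ fills the orthogonal complement $K^\perp$ in $\mathbb R^{12}$. We show that each condition holds at $\xi_\nu$ for generic $\nu$.

We begin with (i). A variation that preserves $c,c',r$ at $(D,D')=(1,i)$ changes $D$ and $D'$ by a common phase. After removing this phase, the $L_j$ require $\delta g\in K$. So (i) holds if $da,da',db,db'$ span the linear forms on $K$.

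By choosing $U$ and $U'$ at the base point, we can arrange that $db=\delta U_r$ and $db'=\delta U_i$ on $K$. By the last observation of the previous subsection, a choice of $S,V$ makes $da$ any prescribed linear form on $K$. The same is true of $S',V'$ and $da'$. Take
\[
da=\delta V_r,\qquad da'=-\delta U_r-\delta U_i-\delta V_r.
\]
The four forms span. Their sum $2\re(g^\dagger\delta g)$ vanishes on $K$, so the chosen $g$ is one of the $g_\nu$. Hence (i) holds for one $\nu$, and therefore for generic $\nu$.

For (ii), set $\kappa=-\im(f^\dagger f')$ and consider
\begin{equation}\label{H}
H=\|g+Df+D'f'\|^2+\kappa\,|D'-iD|^2.
\end{equation}
On expanding, the term in $\im(D^*D')$ cancels, and
\begin{align}
H={}&a+a'+b+b'+\sum_j\nu_jL_j\nonumber\\
&+(\|f\|^2+\kappa)c+(\|f'\|^2+\kappa)c'+2\re(f^\dagger f')\,r.
\end{align}
This is a real combination of the sixteen forms of the truncated system. Equation (\ref{H}) diagonalizes it and shows that its kernel is exactly $\mathbb C\xi_\nu$ whenever $\kappa\ne0$.

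It remains to see that the polynomial $\kappa(\nu)$ is not identically zero. Let $\vec\alpha,\vec\chi,\vec\chi\,'$ be the real coefficient vectors of $\alpha,\chi,\chi'$. The choice $\sum\nu_jL_j=2h+2\im z_2$ gives $f=\vec\alpha-i\vec\chi\,'$ and $f'=-i\vec\chi$. Therefore
\begin{equation}\label{kappa}
\kappa=\vec\alpha\cdot\vec\chi=5m^2\ne0.
\end{equation}

Both conditions hold for generic $\nu$. We conclude that, \emph{for every $0<m<1/3$, the distribution determines generic couplings $g_1,\dots,g_6,A_R,A_L$ uniquely up to a common phase}. This is item 2.

\section{Sensitivity at First Order in $m_\mu/m_\tau$}\label{first}

The extraction in section \ref{extract} obtains $r$ from a term of order $m^3$. We now show that the continuous ambiguities (A)--(D) are already lifted at order $m$.

Fix a compact region with nonempty interior inside the open triangle $t_1,t_2,y>0$. Measure a change of $G$ by the $L^2$ norm, on this region, of its coefficients of $1,\sigma_1,\sigma_2,\epsilon$. By section \ref{extract}, this norm is equivalent to the Euclidean norm of the sixteen parameters in the table, uniformly as $m\to0$.

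From those parameters define
\begin{gather}
w,\,w'=-\tfrac12(\ell_1+2\tilde\ell_0)\pm\tfrac12\re(z_2-2z_1),\qquad R_1=\ell_2-2\re z_1,\nonumber\\
R_2=\im(z_2-2z_1)-\varsigma\sqrt{cb'-w^2}-\varsigma'\sqrt{c'b-w'^2},
\end{gather}
where $\varsigma,\varsigma'$ are the signs of $\im Y,\im Y'$. A smooth local change of coordinates, independent of $m$, replaces the sixteen parameters by
\begin{equation}\label{coords}
(a,a',b,b',c,c',\re z_1,\im z_1,\tilde\ell_0,w,w'),\qquad(mh,mh',R_1,R_2),\qquad m^3r.
\end{equation}
At $m=0$, the first group is equivalent to the eleven parameters of section \ref{massless}, and the others vanish identically. Expanding Eq.~(\ref{nine}), we find, up to terms of order $m$,
\begin{align}\label{four}
h&=2D\circ S,\qquad h'=2D'\circ S',\nonumber\\
R_1/m&=[\,2D\circ(S-2V)+(S+V)\circ U'\,]-\text{mirror},\nonumber\\
R_2/m&=8\Bigl(\frac{\re Y}{\im Y}+\frac{\re Y'}{\im Y'}\Bigr)D\circ D'+T.
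\end{align}
Here $T$ is a sum of bilinears, each containing a component of $g$ and multiplied by $1$, $\re Y/\im Y$ or $\re Y'/\im Y'$.

We must show that the four quantities (\ref{four}) vary independently along (A)--(D). They are rational in the couplings, so one point suffices. Take
\[
D=1,\quad D'=2i,\quad V=V'=0,\quad S=i\eta,\quad S'=\eta,\quad U=U'^*=(1+i)\eta,
\]
with $\eta>0$ small. Then $\re Y/\im Y=\re Y'/\im Y'=1$, and direction (D) is $\delta V=1/2$, $\delta V'=i$. The derivatives are
\begin{equation}
\begin{array}{c|cccc}
&\text{(A)}&\text{(B)}&\text{(C)}&\text{(D)}\\\hline
h&-2\eta&0&0&0\\
h'&0&4\eta&0&0\\
R_1/m&O(\eta)&O(\eta)&O(\eta)&6+O(\eta)\\
R_2/m&O(\eta)&O(\eta)&-32+O(\eta)&O(1)
\end{array}
\end{equation}
and the determinant is nonzero for small $\eta$.

Divide the three groups of rows in the Jacobian of (\ref{coords}) by $1$, $m$ and $m^3$. The result converges as $m\to0$, and we have just shown that the first fifteen rows of the limit are generically independent. So, for generic fixed couplings, the differential of $\xi\mapsto G$ has eleven singular values of order one, four of order exactly $m$, and one zero for the common phase. This is item 3.

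\section{Physics Implications in Special Cases}\label{special}

\subsection{A lower bound on the scalar couplings}

The parameter $h$ is useful at every point with $A_R\ne0$, generic or not. From its definition and $|\chi|\le2\sqrt a+\sqrt b$,
\begin{equation}
|g_1|\ge\frac2\Delta\Bigl[\frac{|h|}{\sqrt c}-m\bigl(2\sqrt{a'}+\sqrt{b'}\bigr)-m^2\bigl(2\sqrt a+\sqrt b\bigr)\Bigr].
\end{equation}
The right side contains only observables. The mirror inequality bounds $|g_2|$.

\subsection{What remains if one dipole coupling vanishes}\label{one}

Suppose that the data give $c'=0$ and $c>0$; the mirror case is the same. We fix the phase and the scale by $D=1$. The remaining data are the four norms and $h,z_1,z_2,\ell_0,\ell_1,\ell_2$. They define a polynomial map of $g$ from $\mathbb R^{12}$ to $\mathbb R^{12}$.

Its Jacobian is not identically zero. As in section \ref{reduce}, it suffices to check this for the truncated forms, and we first find the kernel of the eight linear ones. The equation $z_2=0$ gives $U'=-2V'$. Then $\ell_2=\ell_1=0$ gives $V'_r=0$ and $\chi_r=2S_r$. The equations $h=0$, $\ell_0=0$ and $\re z_1=0$ give in turn $S_r=0$, $S'_r=0$ and $U_r=0$. All real parts thus vanish.

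The imaginary parts obey only $\chi'_i=\zeta_i=0$, so $(V_i,U_i,S'_i,U'_i)$ are coordinates on the kernel. At $V=U=S'=U'=i$ and $S=V'=0$, the differentials of the four norms are twice these coordinates. The Jacobian is nonzero there.

By Sard's theorem, almost every $g$ is then mapped to a regular value. The map is proper, because the norms bound $g$. It is not onto, because they are nonnegative. Its degree modulo two is therefore zero, and every regular value has an even number of preimages \cite{Mil}. Five of the equations are linear and seven are quadratic, so B\'ezout's theorem bounds this number by $2^7$. For almost all $g$, there is thus an even number of inequivalent solutions, between $2$ and $128$.

\subsection{What remains if both dipole couplings vanish}

Only the four norms and $\ell_0,\ell_1,\ell_2$ survive. These are seven functions of eleven physical parameters, so the generic ambiguity has dimension at least four. All seven are also invariant under $(S,S')\leftrightarrow(V,V')$. A purely scalar interaction then has exactly the distribution of a purely vector one, even at finite $m$.

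\subsection{What can be determined if we assume $g_1=g_2=0$}

This is the operator basis of Ref.~\cite{BFLMT}. We repeat section \ref{unique} with $S=S'=0$. The first equation of (\ref{even}) gives $\chi_i=m\chi_r$, the second gives $U_i=-8V_i$, and the third gives $(2+18m^2)V_i=0$. So $K$ is the real line through $(V,U,V',U')=(1,-2,i,-2i)$.

The vector $(1,0,-i,0)$ lies in $K^\perp$, and at this point $da\ne0$ on $K$. This gives (i). Equation (\ref{kappa}) is unchanged and gives (ii). Within this class, generic values of all six complex couplings are determined up to a common phase.

\subsection{What can be determined if we assume CP symmetry}

The couplings can then be taken real. Consider the truncated system at $D=1$, $D'=0$, $g=0$. The parameters $c$ and $r$ fix $\delta D$ and $\delta D'$, and section \ref{one} shows that the $L_j$ fix any real $\delta g$. The rank is therefore eight. The form $a+a'+b+b'+c'$ has the required kernel. By the real version of the criterion, generic real couplings are determined, among real couplings, up to a common sign.

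\section{Concluding Remarks}\label{end}

The measurement of Ref.~\cite{MS} gives eleven independent numbers when it is analyzed with massless muons. With the exact distribution, it generically gives all fifteen physical parameters, and gives them uniquely. No observable of this decay can give more. The extra information comes from interference through muon helicity flips, and it lifts every continuous ambiguity at first order in $m_\mu/m_\tau\simeq0.06$.

These are statements about what the tree-level distribution contains. We have not described the exceptional set completely, and we have no closed formula for the couplings; they must be found by solving Eqs.~(\ref{dip})--(\ref{nine}). Section \ref{first} concerns nearby couplings only, and rejecting a distant solution may require higher powers of $m$. Applying the result to data will require a large sample and the inclusion of QED corrections and detector effects.

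\appendix
\section{Derivation of the General Formula}

\subsection{Amplitudes}

We rewrite Eq.~(\ref{lag}) with charge conjugate fields, so that the $\tau^+$ has a spinor $u$ and the muons have $\bar u_1,\bar u_2,v_3$, with $v_i=C\bar u_i^T$. Define
\[
\langle ij\rangle=\bar u_iP_Lv_j,\quad [ij]=\bar u_iP_Rv_j,\quad \langle i\tau\rangle=\bar u_iP_Lu,\quad [i\tau]=\bar u_iP_Ru.
\]
The amplitude is $-2\sqrt2G_F\A$ with $\A=S\A_S+V\A_V+U\A_U+D\A_D+\text{mirror}$, where the mirror exchanges $P_L$ and $P_R$. Antisymmetrizing in $1,2$ and using the Fierz identities gives
\begin{gather}
\A_S=4(\langle1\tau\rangle\langle23\rangle-\langle2\tau\rangle\langle13\rangle)=-4\langle12\rangle\langle3\tau\rangle,\qquad \A_V=4[12]\langle3\tau\rangle,\nonumber\\
\A_U=2([13]\langle2\tau\rangle-[23]\langle1\tau\rangle),\qquad
\A_D=2\Bigl(\frac{\mathcal N_1}{t_1}-\frac{\mathcal N_2}{t_2}\Bigr).
\end{gather}
Here $\mathcal N_1=(\bar u_1\sla q\gamma_\mu P_Lu)(\bar u_2\gamma^\mu v_3)$, and $\mathcal N_2$ follows by $1\leftrightarrow2$.

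Let $\sum$ denote the sum over muon spins with $u\bar u$ replaced by $\rho=(\sla P+1)(1+\gamma_5\sla s)$. Then $G=\frac14\sum|\A|^2$. We use
\begin{gather}
P_L\rho P_R=P_L\sla n,\qquad P_L\rho P_L=P_L(1+\sla P\sla s),\nonumber\\
B(p_i,p_j)\equiv\tfrac12\Tr[P_L(1+\sla P\sla s)\sla p_i\sla p_j]=p_{ij}+\beta_{ij},
\end{gather}
and extend $B$ bilinearly. We write $G_{SV}=\frac14\sum\A_S\A_V^*$, and so on. Entries not listed follow by the mirror operation and complex conjugation.

\subsection{Four-fermion terms}

The factorized sums are
\[
\textstyle\sum|\langle ij\rangle|^2=2p_{ij},\quad \sum\langle ij\rangle[ij]^*=-2m^2,\quad \sum|\langle i\tau\rangle|^2=2N_i,\quad \sum\langle i\tau\rangle[i\tau]^*=2m.
\]
The other sums have the form
\begin{align}
&\textstyle\sum(\bar u_i\Gamma_1v_j)(\bar u_l\Gamma_2u)\,[(\bar u_l\Gamma_3v_j)(\bar u_i\Gamma_4u)]^*\nonumber\\
&\qquad=\Tr[(\sla p_i+m)\Gamma_1(\sla p_j-m)\bar\Gamma_3(\sla p_l+m)\Gamma_2\rho\bar\Gamma_4],
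\end{align}
where the projectors $\Gamma$ select one term from each factor. They give
\begin{align}\label{cc}
G_{SS}&=G_{VV}=16p_{12}N_3,& G_{SS'}&=G_{VV'}=-16m^3,\nonumber\\
G_{SV}&=16m^2N_3,& G_{SV'}&=G_{VS'}=-16m\,p_{12},\nonumber\\
G_{SU}&=G_{VU}=4m^2(1-N_3),& G_{SU'}&=G_{VU'}=-4m(N_3-m^2),\nonumber\\
G_{UU}&=4Q,& G_{UU'}&=4m(p_{12}-2m^2).
\end{align}

\subsection{Interference with the dipole}

Put $t=t_1$, so that $q\cdot k=0$ and $k^2=4m^2-t$. With $K^\mu=(\sla p_2+m)\gamma^\mu(\sla p_3-m)$, we have
\begin{gather}
\Tr[K^\mu P_{L,R}]=-2mk^\mu,\qquad P_RK^\mu P_R=-m\bigl(\tfrac12[\sla q,\gamma^\mu]+k^\mu\bigr)P_R,\nonumber\\
\sla q\gamma_\mu P_L\,\Tr[K^\mu\gamma^\nu P_L]=\bigl[2p_3^\nu\sla q\sla k-2t(\sla p_3\gamma^\nu-p_3^\nu)\bigr]P_L.
\end{gather}
The second identity also holds with $P_L$. In the third, using $P_R$ inside the trace exchanges $2$ and $3$.

For $I,J\in\{L,R\}$, let $\mathsf s_I$, $\mathsf x_I$ and $\mathsf v_{IJ}$ be the sums of $\mathcal N_1$ times the complex conjugates of
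\[
(\bar u_1P_Iu)(\bar u_2P_{L,R}v_3),\quad(\bar u_2P_Iu)(\bar u_1P_Iv_3),\quad(\bar u_1\gamma_\nu P_Iu)(\bar u_2\gamma^\nu P_Jv_3),
\]
respectively. The identities above yield
\begin{align}
\mathsf s_L&=4m(2\beta_{23}+t\,n\cdot k),\qquad \mathsf s_R=8m^2\beta_{23},\nonumber\\
\mathsf x_L&=\tfrac12\mathsf s_L-2m[4(n\cdot q)(p_1\cdot q)-tN_1],\qquad \mathsf x_R=\tfrac12\mathsf s_R+6m^2t,\nonumber\\
\mathsf v_{LL}&=8m(m^2n\cdot q+tN_3),\qquad \mathsf v_{LR}=8m(m^2n\cdot q+tN_2),\nonumber\\
\mathsf v_{RL}&=-8p_{13}(2\beta_{23}+t)-8m^2(p_1\cdot q+\sigma_1),\nonumber\\
\mathsf v_{RR}&=8p_{12}(2\beta_{23}-t)-8m^2(p_1\cdot q+\sigma_1).
\end{align}
For $X=S,V,U,S',V',U'$, the sum $\sum\mathcal N_1\A_X^*$ equals, in that order,
\[
4(\mathsf s_L-\mathsf x_L),\quad2\mathsf v_{LL},\quad \mathsf v_{LR}-2\mathsf s_L,\quad4(\mathsf s_R-\mathsf x_R),\quad2\mathsf v_{RR},\quad \mathsf v_{RL}-2\mathsf s_R.
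\]
Dividing by $t$ and adding $(1\leftrightarrow2)$ gives $2G_{DX}$. We simplify with
\begin{gather*}
2n\cdot q=\Delta+2\sigma_1+t,\qquad 2p_1\cdot q=\Delta-t,\qquad N_1+N_2+N_3=1,\\
4(n\cdot q)(p_1\cdot q)-tN_1=\Delta(\Delta+2\sigma_1)-t(1+m^2-N_1),\\
2p_{12}Z_1=(1+m^2)Z_1-Z_2+4\sigma_3,
\end{gather*}
and obtain
\begin{align}\label{dc}
2G_{DS}&=8m\Delta\Pi+4mZ_1-32mN_3-16m^3,\nonumber\\
2G_{DV}&=8m^3\Pi+32mN_3+16m^3,\nonumber\\
2G_{DU}&=4m^3\Pi-4mZ_1+16mN_3+8m^3,\nonumber\\
2G_{DS'}&=4m^2Z_1-48m^2,\nonumber\\
2G_{DV'}&=-8m^2\Pi+4(1+m^2)Z_1-4Z_2+16\sigma_3+32E_3-16+32m^2,\nonumber\\
2G_{DU'}&=-4m^2\Pi-2Z_2-8E_3+16m^2.
\end{align}

\subsection{Dipole terms}

From $\Tr[K^\mu\gamma^\nu]=2(q^\mu q^\nu-tg^{\mu\nu}-k^\mu k^\nu)$, the direct terms are
\begin{align}
\textstyle\sum|\mathcal N_1|^2&=8[(t+4m^2)(n\cdot q)(p_1\cdot q)+t(n\cdot k)(p_1\cdot k)-2m^2tN_1],\nonumber\\
\textstyle\sum\mathcal N_1\mathcal N_1'^*&=-8mt(t+2m^2).
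\end{align}
For the exchange terms, put $\tilde q=p_1+p_3$ and use $\gamma_\nu K^\mu\gamma^\nu=-2\sla p_3\gamma^\mu\sla p_2+2m^2\gamma^\mu-4mk^\mu$. Then
\begin{align}
\textstyle\sum\mathcal N_1\mathcal N_2^*={}&-4\Tr[P_R\sla p_1\sla q\sla p_3\sla{\tilde q}\sla n\sla p_2]-16m^2(n\cdot\tilde q)(p_1\cdot q)+4m^2\Tr[P_L\sla q\sla k\sla n\sla{\tilde q}],\nonumber\\
\textstyle\sum\mathcal N_1\mathcal N_2'^*={}&8m\bigl[t_1B(\tilde q+p_1,p_3)+m^2B(\tilde q-2p_1,q)+(t_2-m^2)B(q,k)\bigr].
\end{align}
With $\sla q\sla p_3\sla{\tilde q}=\sla p_2\sla p_3\sla p_1+m^2\sla P$, these reduce to
\begin{align}
\re\textstyle\sum\mathcal N_1\mathcal N_2^*={}&-4[y(t_1N_1+t_2N_2)+(2m^2\Delta+m^2y-y^2)N_3],\nonumber\\
\textstyle\sum\mathcal N_1\mathcal N_2'^*={}&8m\,t_1t_2-4m^3\Delta\nonumber\\
&+8m[2t_1\beta_{13}-2t_2\beta_{23}-m^2(\beta_{12}+\beta_{13}-\beta_{23})].
\end{align}
The last bracket is odd under $1\leftrightarrow2$ and cancels against $\sum\mathcal N_2\mathcal N_1'^*$. This is why $\im(DD'^*)$ is not among the parameters. We find
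\begin{equation}\label{dd}
G_{DD}=\Phi,\qquad 2G_{DD'}=m^3\Psi-64m.
\end{equation}
Multiplying Eqs.~(\ref{cc}), (\ref{dc}) and (\ref{dd}) by the couplings and collecting terms gives Eq.~(\ref{G}).

\subsection{A check of the mass terms}

At $p_1=p_2$ the identical muons form a spin singlet, so the $8\times8$ matrix of the entries above has rank at most two. There $t_1=t_2=\Delta/2$, $p_{12}=m^2$, $E_3=(1-3m^2)/2$, and
\[
\Pi=4-\frac{4\sigma_3}\Delta,\quad Z_1=-\frac{8\sigma_3}\Delta,\quad Z_2=-4\sigma_3,\quad \Phi=\frac{8+24m^2-16\sigma_3}\Delta.
\]
Our entries have this property. For every $m$ and $\sigma_3$, they satisfy the linear relations implied by
\[
\A_V=\A_S,\qquad \A_U=-\frac{m\A_S+\A_{S'}}{4m},\qquad \A_D=\frac{\A_S-m\A_{S'}}{m\Delta}
\]
and their mirror images.

\begin{thebibliography}{99}
\bibitem{Belle} Belle II Collaboration, JHEP 09 (2024) 062, arXiv:2405.07386.
\bibitem{MS} A.~Matsuzaki and A.~I.~Sanda, arXiv:0711.0792.
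\bibitem{OOS} Y.~Okada, K.~Okumura and Y.~Shimizu, Phys.\ Rev.\ D 61 (2000) 094001; R.~Kitano and Y.~Okada, Phys.\ Rev.\ D 63 (2001) 113003.
\bibitem{GOY} T.~Goto, Y.~Okada and Y.~Yamamoto, Phys.\ Rev.\ D 83 (2011) 053011.
\bibitem{BP} P.~D.~Bolton and S.~T.~Petcov, arXiv:2204.03468.
\bibitem{BFLMT} R.~Br\"user, T.~Feldmann, B.~O.~Lange, T.~Mannel and S.~Turczyk, JHEP 10 (2015) 082, arXiv:1506.07786.
\bibitem{DKT} A.~Darricau, J.~Kriewald and A.~M.~Teixeira, JHEP 03 (2026) 263, arXiv:2512.05032.
\bibitem{MMRV} J.~Matias, F.~Mescia, M.~Ramon and J.~Virto, arXiv:1202.4266.
\bibitem{HRWX} M.~Huang, Y.~Rong, Y.~Wang and Z.~Xu, arXiv:1909.08874.
\bibitem{Con} R.~Connelly, Discrete Comput.\ Geom.\ 33 (2005) 549.
\bibitem{SC} A.~Singer and M.~Cucuringu, arXiv:0902.3846.
\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry} (Springer, 1998).
\bibitem{Mil} J.~Milnor, \emph{Topology from the Differentiable Viewpoint} (University Press of Virginia, 1965).
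\end{thebibliography}

\end{document}
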